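# A short proof of the Lima Bean Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lima Bean Law says that the Brown measures of free multiplicative random walks with $R$-diagonal steps converge, together with their densities and domains, to the Brown measure of free multiplicative Brownian motion. We prove it from two algebraic identities and the implicit function theorem. The proof needs only $\tau(a)=\tau(a^2)=0$ and $\|a\|_2=1$ for the step $a$, and it gives convergence of all derivatives of the densities. It also applies to the Brownian motion itself, so the known formula for the limit is a consequence of the proof and is not assumed.

## 1. Statement and background

Let $(\mathcal A,\tau)$ be a tracial $W^*$-probability space, enlarged when necessary. "Free" means $*$-free. Fix $t>0$ and a unitary $u$, and let $m$ be the law of $\arg u$ on $\mathbb R/2\pi\mathbb Z$. Free multiplicative Brownian motion is the solution of $db=b\,dc$, $b(0)=1$, where $c$ is a circular Brownian motion free from $u$.

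Given $a_k\in L^2(\mathcal A,\tau)$, possibly unbounded, put
$$X_k=u\,(1+\sigma a_{k,1})\cdots(1+\sigma a_{k,k}),\qquad \sigma=\sqrt{t/k},$$
where the $a_{k,j}$ are copies of $a_k$ and $u,a_{k,1},\dots,a_{k,k}$ are free. Let $\mu_k$ be the Brown measure of $X_k$.

Write $z=e^\zeta$ with $\zeta=\rho+i\theta$, and define
$$\Phi(s,\theta)=\int\log\bigl(2\cosh s-2\cos(\theta-\alpha)\bigr)\,dm(\alpha),\qquad I(s,\theta)=\int\frac{dm(\alpha)}{2\cosh s-2\cos(\theta-\alpha)},$$
$$T(z)=\frac{\rho}{\sinh\rho}\cdot\frac1{I(\rho,\theta)},\qquad T_k(z)=\frac{e^{2\rho/k}-1}{2\rho/k}\,T(z).$$
Both prefactors equal $1$ at $\rho=0$. We set $T(0)=\infty$ and $T_k(0)=k$. The sets
$$\Sigma=\{T<t\},\qquad \Sigma_k=\{T_k<t\}$$
are the domains $\Sigma_\infty(u,t)$ and $\Sigma_k(u,t)$ of [1], because $|z-e^{i\alpha}|^2=e^\rho(2\cosh\rho-2\cos(\theta-\alpha))$.

Lemma 3 below shows that $\Sigma=\{|\rho|<h(\theta)\}$ for a function $h\ge0$, and that the following is a probability measure:
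$$d\mu_\infty=\frac{\phi'(\theta)}{2\pi t\,|z|^2}\,1_\Sigma(z)\,d^2z,\qquad \phi(\theta)=\theta+\frac t2\,\Phi_\theta(h(\theta),\theta).$$

**Theorem.** *Suppose that $a_k\to a$ in $L^2$, with $\tau(a_k)=0$, $\tau(a^2)=0$ and $\|a\|_2=1$. Then:*

1. *$\overline{\Sigma_k}\to\overline\Sigma$ in Hausdorff distance.*
2. *Near any compact subset of $\Sigma$, the measure $\mu_k$ has a smooth density for large $k$. These densities converge to that of $\mu_\infty$ uniformly on the compact set, with all derivatives.*
3. *$\mu_k\to\mu_\infty$ in total variation, and hence weakly.*
4. *$\mu_\infty$ is the Brown measure of $ub(t)$.*
5. *If the $a_k$ are $R$-diagonal with $\|a_k\|_2=1$, then $\operatorname{supp}\mu_k\subset\overline{\Sigma_k}$, and $\operatorname{supp}\mu_k\to\overline\Sigma$ in Hausdorff distance.*

### Previous results

The Lima Bean Law of Driver, Hall, Ho, Kemp, Nemish, Nikitopoulos and Parraud [1] concerns a fixed $R$-diagonal step $a_k=a$ with $\|a\|_2=1$. It asserts part 1, locally uniform convergence of the densities on $\Sigma$, and weak convergence to the Brown measure of $ub(t)$. An $R$-diagonal $a$ has the same distribution as $ia$, so $\tau(a)=\tau(a^2)=0$. The Theorem therefore contains the Lima Bean Law, including unbounded steps and arbitrary $u$. The other theorems of [1], on finite matrices and on fixed $k$, are not treated here.

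To my knowledge, [1] contains the only previous proof. It linearizes the product and proves a freeness theorem for block matrices by free cumulants. It then applies the Bercovici–Zhong theory of $R$-diagonal perturbations [2], and passes to the limit through Denjoy–Wolff points and termwise differentiated series. The limit is matched with the Brown measure of $ub(t)$, which Driver–Hall–Kemp [3] and Ho–Zhong [4] had computed by Hamilton–Jacobi methods.

The revised version of [2], by Bercovici, Kitagawa and Zhong, adds convergence of the logarithmic potentials inside the support, using the subordination limits of [1]. It proposes a derivation of the Brown measure of $ub(t)$ by additive subordination as future work.

### What is new

The proof below uses no result of [1–4], and no cumulants, subordination theory or Hamilton–Jacobi equations. It has three steps.

- The walk is distributed as a $k$th power, so its potential is $k$ times the log-determinant of a sum of two free operators (Lemma 1).
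- That log-determinant equals *any* critical value of an explicit function of six real variables (Lemma 2).
- After rescaling, these functions converge to one with a nondegenerate critical point, so the critical values converge (Section 5).

Since any critical point will do, no a priori bounds on critical points are needed. The removal of $R$-diagonality and the convergence of all derivatives also appear to be new. Part 4 is a new proof of the formula of [3, 4].

### Standard facts used

**(F1)** [5; 6, §2] The affiliated operators with $\tau(\log^+|X|)<\infty$ form a $*$-algebra containing $L^2$. On it, the Fuglede–Kadison determinant $\Delta(X)=\exp\tau(\log|X|)$ is multiplicative. The Brown measure $\mu_X=\frac1{2\pi}\nabla_z^2\log\Delta(X-z)$ is a probability measure, and $\log\Delta(X-z)=\int\log|\lambda-z|\,d\mu_X(\lambda)$ for every $z$.

**(F2)** [5; 6, §2] For bounded $K$ and $n\ge1$,
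$$\int\lambda^n\,d\mu_K=\tau(K^n),\qquad \int|\lambda|^{2n}\,d\mu_K\le\|K^n\|_2^2 .$$
In particular, $\log\Delta(1+K)=\operatorname{Re}\tau(K)+O(\|K\|^2)$ as $\|K\|\to0$.

**(F3)** [8] (For part 4 only.) Linear free stochastic differential equations have unique solutions. For adapted $Y$, the integral $\int Y\,dc$ has trace zero and squared $L^2$-norm $\int\|Y(r)\|_2^2\,dr$.

**(F4)** [7; 6, §§3–4] (For part 5 only.) The product of an $R$-diagonal operator and an operator free from it is $R$-diagonal. The Brown measure of an $R$-diagonal $K\in L^2$ is rotation invariant and is carried by $\{|\lambda|\le\|K\|_2\}$.

## 2. The walk is a power

Let $Z$ be a unitary, free from $a_k$, whose law is that of a uniformly chosen $k$th root of $e^{i\alpha}$, where $\alpha$ has law $m$. Thus $Z^k$ has the law of $u$, and $e^{2\pi i/k}Z$ has the law of $Z$. Put
$$y_\zeta=1-e^{\zeta/k}Z^*,\qquad U_k(\zeta)=\log\Delta(X_k-e^\zeta).$$
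The following lemma replaces the cyclic block-matrix linearization of [1].

**Lemma 1.** $U_k(\zeta)=k\log\Delta(y_\zeta+\sigma a_k)$.

*Proof.* Let $\mathcal B$ be the von Neumann algebra generated by $a_k$. We claim that $W^*(Z^k)$ and the algebras $Z^{-j}\mathcal BZ^j$, $0\le j<k$, are free.

An alternating product of centered elements of these algebras, with at least two factors, can be regrouped as
$$f_0(Z)\,b_1\,f_1(Z)\cdots b_n\,f_n(Z),\qquad n\ge1,$$
with $b_i\in\mathcal B$ centered. Each interior factor $f_i(Z)$ has the form $Z^{l}g(Z^k)$, where either $0<|l|<k$, or $l=0$ and $g(Z^k)$ is centered. It is centered in both cases, in the first by the rotation invariance of $Z$. Split $f_0(Z)$ and $f_n(Z)$ into scalar and centered parts. Freeness of $Z$ and $\mathcal B$ then shows that the product has trace zero, which proves the claim.

With $g=1+\sigma a_k$ we have
$$(Zg)^k=Z^k\,(Z^{-(k-1)}gZ^{k-1})\cdots(Z^{-1}gZ)\,g .$$
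By the claim, $(Zg)^k$ is distributed as $X_k$. Hence
$$\Delta(X_k-z)=\prod_{\lambda^k=z}\Delta(Zg-\lambda)=\prod_{\lambda^k=z}\Delta(1-\lambda Z^*+\sigma a_k).$$
The $k$ factors are equal, again by the rotation invariance of $Z$. ∎

## 3. The determinant of a free sum

On $M_2(\mathcal A)$, let $\operatorname{tr}$ be the normalized trace, and let $E$ apply $\tau$ to each entry. For $y\in L^2$ put
$$\hat y=\begin{pmatrix}0&y\\-y^*&0\end{pmatrix}.$$
This operator is skew-adjoint, and $\Delta(\hat y)=\Delta(y)$.

The matrices $\omega=x+\hat p$, with $x\in\mathbb R$ and $p\in\mathbb C$, form a Euclidean space $\mathsf V\cong\mathbb R^3$ with $|\omega|^2=x^2+|p|^2$. They satisfy $\omega^*\omega=|\omega|^2$ and $\omega+\omega^*=2x$. Write $\operatorname{Re}\omega=x$, and let $\mathsf H$ be the half-space $x>0$. For $\omega=x+\hat p\in\mathsf H$ define
$$G_y(\omega)=(\omega+\hat y)^{-1},\qquad S_y(\omega)=\log\Delta(\omega+\hat y)=\tfrac12\,\tau\log\bigl(|y+p|^2+x^2\bigr).$$
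In particular $S_0(\omega)=\log|\omega|$. With $v=y+p$,
$$G=G_y(\omega)=\begin{pmatrix}x(x^2+vv^*)^{-1}&-v(x^2+v^*v)^{-1}\\ v^*(x^2+vv^*)^{-1}&x(x^2+v^*v)^{-1}\end{pmatrix}.$$
The diagonal entries have the same positive trace, and $G_{21}=-G_{12}^*$. Also, $G$ is the inverse of $x$ plus a skew-adjoint operator. Therefore
$$EG\in\mathsf H,\qquad \|G\|\le1/x,\qquad G+G^*=2x\,G^*G. \tag{1}$$
For small $e\in\mathsf V$, multiplicativity gives $S_y(\omega+e)-S_y(\omega)=\log\Delta(1+eG)$. So $S_y$ is smooth, with directional derivatives
$$\partial_eS_y(\omega)=\operatorname{Re}\operatorname{tr}(e\,EG). \tag{2}$$

**Lemma 2.** *Let $y,d\in L^2$ be free. At any critical point of the function*
$$S_y(\omega_1)+S_d(\omega_2)-\log|\omega_1+\omega_2|,\qquad(\omega_1,\omega_2)\in\mathsf H\times\mathsf H,$$
*its value is $\log\Delta(y+d)$.*

For $R$-diagonal $d$, a formula of this form is derived from subordination in [2]. The $2\times2$ resolvents come from [11, 12]. Our proof combines Haagerup's factorization by centered resolvents [9] (see also Lehner [10]) with the $L^2$ computation behind [7, Proposition 4.1].

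*Proof.* Write $\omega=\omega_1+\omega_2$, $x_i=\operatorname{Re}\omega_i$, $G_1=G_y(\omega_1)$ and $G_2=G_d(\omega_2)$. The pairing $\operatorname{Re}\operatorname{tr}(ee')$ is nondegenerate on $\mathsf V$. So by (1) and (2), criticality means
$$EG_1=EG_2=\omega^{-1}.$$
Thus $P=1-\omega G_1$ and $Q=1-\omega G_2$ have bounded, centered entries, in the algebras generated by $y$ and by $d$ respectively. Since $\hat y+\hat d=G_1^{-1}+G_2^{-1}-\omega$, we have
$$\omega\,G_1(\hat y+\hat d)\,G_2=1-PQ .$$
Taking determinants, we see that it suffices to prove $\Delta(1-PQ)=1$.

By (1),
$$E(P^*P)=|\omega|^2E(G_1^*G_1)-1=\frac{\omega^*+\omega}{2x_1}-1=\frac{x_2}{x_1},$$
and likewise $E(Q^*Q)=x_1/x_2$.

Let $W$ be $1$ or an alternating product $QPQ\cdots$. The entries of $W^*(P^*P-x_2/x_1)W$ are sums of alternating products of centered elements, so they have trace zero. Hence $\|PW\|_2^2=(x_2/x_1)\|W\|_2^2$. The same argument applies with the roles of $P$ and $Q$ exchanged, and with factor $x_1/x_2$. By induction and the definition of freeness,
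$$\|(PQ)^n\|_2=1,\qquad \operatorname{tr}\bigl((PQ)^n\bigr)=0\qquad(n\ge1).$$

By (F2), the Brown measure $\nu$ of $PQ$ is carried by the closed unit disc, and $\int\lambda^n\,d\nu=0$ for $n\ge1$. Expanding the logarithm gives $\int\log|1-r\lambda|\,d\nu=0$ for $0<r<1$. For $|\lambda|\le1$, the quantity
$$|1-r\lambda|^2/r=1/r-2\operatorname{Re}\lambda+r|\lambda|^2$$
decreases to $|1-\lambda|^2$ as $r\uparrow1$. Monotone convergence gives $\log\Delta(1-PQ)=\int\log|1-\lambda|\,d\nu=0$. ∎

## 4. The limit measure

This section uses only calculus and Cauchy's theorem. The map $w\mapsto w-f(w)$ below is the logarithmic form of a map used by Biane [13] and in [3, 4].

**Lemma 3.** *The set $\Sigma$ is open and equals $\{|\rho|<h(\theta)\}$, where $h\ge0$ is smooth on $\{h>0\}$. On $\Sigma$, the function*
$$U(\zeta)=\frac12\Bigl(\rho+\Phi(h(\theta),\theta)-\frac{h(\theta)^2-\rho^2}{t}\Bigr)$$
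*satisfies $U_{\rho\rho}+U_{\theta\theta}=\phi'(\theta)/t>0$. Moreover, $\mu_\infty(\Sigma)=1$.*

*Proof.* **Shape.** We have
$$\frac1{T(z)}=\int\frac{\tanh(\rho/2)}{2\rho}\cdot\frac{\cosh\rho+1}{\cosh\rho-\cos(\theta-\alpha)}\,dm(\alpha).$$
As $|\rho|$ grows, the first factor decreases strictly to $0$ and the second does not increase. So, for fixed $\theta$, $T$ increases strictly to $\infty$ as a function of $|\rho|$. It is continuous in $\rho$, at $\rho=0$ by monotone convergence. This defines $h$.

For $w=s+i\theta$ with $s>0$, put
$$f(w)=\frac t2\int\coth\frac{w-i\alpha}2\,dm(\alpha)=\frac t2(\Phi_s-i\Phi_\theta).$$
This function is holomorphic and $2\pi i$-periodic. We have $\operatorname{Re}f=tI\sinh s=st/T(e^w)$. Since $4|\sinh\frac{w-i\alpha}2|^2=2\cosh s-2\cos(\theta-\alpha)$, we also have $|f'|\le tI$. Therefore
$$\operatorname{Re}f(w)\le s\quad\Longrightarrow\quad|f'(w)|\le s/\sinh s<1. \tag{3}$$

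The function $s-\operatorname{Re}f=s(1-t/T)$ is negative for $0<s<h(\theta)$, and increases strictly from $0$ to $\infty$ for $s>h(\theta)$. For $\varepsilon>0$, let $s=h_\varepsilon(\theta)$ be the unique point where it equals $\varepsilon$. Then $h_\varepsilon\downarrow h_0:=h$ as $\varepsilon\downarrow0$. By (3) and the implicit function theorem, $h_\varepsilon(\theta)$ is smooth in $(\varepsilon,\theta)$ near every point where it is positive, including points with $\varepsilon=0$. In particular $\Sigma$ is open.

Along the curve $w=h_\varepsilon(\theta)+i\theta$, write $w-f(w)=\varepsilon+i\phi_\varepsilon(\theta)$, so that $\phi_0=\phi$. Differentiating gives $h_\varepsilon'+i=i\phi_\varepsilon'/(1-f')$. Taking imaginary parts and using (3),
$$\phi_\varepsilon'=\Bigl(\operatorname{Re}\frac1{1-f'}\Bigr)^{-1}\in(0,2). \tag{4}$$

**Laplacian.** Clearly $U_{\rho\rho}=1/t$. Since $\Phi_s(h,\theta)=2h/t$, the terms containing $h'$ cancel in $U_\theta$, leaving $U_\theta=\frac12\Phi_\theta(h,\theta)=(\phi-\theta)/t$. Hence $U_{\rho\rho}+U_{\theta\theta}=\phi'/t$.

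**Mass.** Integrate $f(1-f')\,dw$ over one period of the curve with $\varepsilon>0$. As $s\to\infty$, we have $f\to t/2$ and $f'\to0$ uniformly in $\theta$. By Cauchy's theorem and periodicity, the integral is $\pi it$. On the curve, $(1-f')\,dw=i\phi_\varepsilon'\,d\theta$ and $\operatorname{Re}f=h_\varepsilon-\varepsilon$. Thus
$$\int_0^{2\pi}(h_\varepsilon-\varepsilon)\,\phi_\varepsilon'\,d\theta=\pi t .$$
By (4) and dominated convergence, $\int_{\{h>0\}}h\phi'\,d\theta=\pi t$. Since $d^2z=|z|^2\,d\rho\,d\theta$,
$$\mu_\infty(\Sigma)=\frac1{2\pi t}\int_{\{h>0\}}2h\,\phi'\,d\theta=1.\qquad∎$$

## 5. Convergence of the measures

We say that functions converge *smoothly* if they converge locally uniformly together with all their derivatives.

Apply Lemma 2 to $y=y_\zeta$ and $d=\sigma a_k$, in the coordinates
$$\omega_1=\xi/k,\qquad \omega_2=\gamma/|\gamma|^2,\qquad(\xi,\gamma)\in\mathsf H\times\mathsf H .$$
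By Lemma 1, $U_k(\zeta)$ equals any critical value in $(\xi,\gamma)$ of
$$A_k(\zeta,\xi,\gamma)=F_k(\zeta,\xi)+B_k\bigl(\gamma/|\gamma|^2\bigr)-\frac k2\log\Bigl(1+\frac{2\langle\xi,\gamma\rangle}k+\frac{|\xi|^2|\gamma|^2}{k^2}\Bigr), \tag{5}$$
where
$$F_k(\zeta,\xi)=kS_{y_\zeta}(\xi/k),\qquad B_k(\omega)=k\bigl(S_{\sigma a_k}(\omega)-\log|\omega|\bigr).$$
The last term of (5) converges smoothly to $-\langle\xi,\gamma\rangle$. We compute the limits of the other two.

### The term $F_k$

Start from $\prod_{j=0}^{k-1}|1-e^{(s+i\beta+2\pi ij)/k}|^2=|1-e^{s+i\beta}|^2$ and divide by $e^s$. This gives
$$\prod_{j=0}^{k-1}\Bigl(2\cosh\frac sk-2\cos\frac{\beta+2\pi j}k\Bigr)=2\cosh s-2\cos\beta .$$
For $x>0$, define $s_k>0$ by
$$2\cosh(s_k/k)=2\cosh(\rho/k)+e^{-\rho/k}x^2/k^2 . \tag{6}$$
Then
$$|y_\zeta|^2+x^2/k^2=e^{\rho/k}\bigl(2\cosh(s_k/k)-2\cos(\theta/k-\arg Z)\bigr).$$
The law of $Z$ and the product formula now give, exactly,
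$$F_k(\zeta,x)=\tfrac12\bigl(\rho+\Phi(s_k,\theta)\bigr). \tag{7}$$

Equation (6) can be written as
$$2k\sinh\frac{s_k}{2k}=\Bigl(\bigl(2k\sinh\tfrac\rho{2k}\bigr)^2+e^{-\rho/k}x^2\Bigr)^{1/2},$$
so $s_k\to\sqrt{\rho^2+x^2}$ smoothly on $\{x>0\}$.

For general $\xi=x+\hat p$ and $k>|p|$, write $1+p/k=e^{p_k/k}$ with $p_k=k\log(1+p/k)\to p$. Factoring this number out of $y_\zeta+p/k$ gives
$$F_k(\zeta,x+\hat p)=\operatorname{Re}p_k+F_k\bigl(\zeta-p_k,\;x\,|e^{-p_k/k}|\bigr).$$
Hence $F_k$ converges smoothly on $\mathbb C\times\mathsf H$. At $p=0$, its limit $F$ is
$$F(\zeta,x)=\tfrac12\bigl(\rho+\Phi(s,\theta)\bigr),\qquad s=\sqrt{\rho^2+x^2}. \tag{8}$$

### The term $B_k$

Let $G=G_{\sigma a_k}(\omega)$ and $x=\operatorname{Re}\omega$. The resolvent identity gives
$$G=\omega^{-1}-\sigma\,\omega^{-1}\hat a_k\,\omega^{-1}+\sigma^2\,\omega^{-1}\hat a_k\,G\,\hat a_k\,\omega^{-1}.$$
Since $E\hat a_k=0$ and $k\sigma^2=t$, equation (2) yields
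$$\partial_eB_k(\omega)=t\operatorname{Re}\operatorname{tr}\bigl(e\,\omega^{-1}\hat a_k\,G\,\hat a_k\,\omega^{-1}\bigr). \tag{9}$$

We have $\|G\|\le1/x$ and $\|G-\omega^{-1}\|_2\le\sigma\|a_k\|_2/x^2\to0$. So $G\to\omega^{-1}$ strongly, and $G\hat a_k\to\omega^{-1}\hat a$ in $L^2$. Thus (9) converges pointwise to $\partial_eB(\omega)$, where
$$B(\omega)=-\tfrac t2\operatorname{Re}\operatorname{tr}\bigl((\hat a\,\omega^{-1})^2\bigr).$$

Both $B_k$ and $B$ vanish as $x\to\infty$, and (9) gives $|\partial_xB_k|\le t\|a_k\|_2^2/x^3$. Integrating in $x$ shows that $B_k\to B$ pointwise. Because $\partial_eG=-GeG$, every derivative of (9) is locally bounded uniformly in $k$. By Arzelà–Ascoli, $B_k\to B$ smoothly.

Finally, if $\omega^{-1}=r+\hat q$, then
$$\operatorname{tr}\bigl((\hat a\,\omega^{-1})^2\bigr)=-r^2\|a\|_2^2+\operatorname{Re}\bigl(\bar q^{\,2}\,\tau(a^2)\bigr)=-r^2 .$$
The inverse of $\gamma/|\gamma|^2$ is $\gamma^*$, so $B(\gamma/|\gamma|^2)=\frac t2(\operatorname{Re}\gamma)^2$.

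### Proof of part 2

We have shown that $A_k$ converges smoothly to
$$A(\zeta,\xi,\gamma)=F(\zeta,\xi)+\tfrac t2(\operatorname{Re}\gamma)^2-\langle\xi,\gamma\rangle .$$
The critical point equations of $A$ in $(\xi,\gamma)$ are
$$\gamma=\nabla_\xi F,\qquad \xi=t\operatorname{Re}\gamma . \tag{10}$$
The second equation forces $\xi$ to be a positive scalar $x$. The first then determines $\gamma$, and the system reduces to $x=tF_x(\zeta,x)$. By (8),
$$tF_x=\frac xs\operatorname{Re}f(s+i\theta).$$
So the equation is $\operatorname{Re}f(s+i\theta)=s$, that is, $s=h(\theta)$. For $e^\zeta\in\Sigma$ there is therefore exactly one critical point. It has $x=\sqrt{h(\theta)^2-\rho^2}>0$, and $\gamma\in\mathsf H$ because $\operatorname{Re}\gamma=x/t$. The critical value is
$$F(\zeta,x)-\frac{x^2}{2t}=U(\zeta).$$

This critical point is nondegenerate. Indeed, linearizing (10) shows that a null vector of the Hessian has scalar $\delta\xi=\delta x$, that $\delta\gamma$ is determined linearly by $\delta x$, and that $\delta x=tF_{xx}\,\delta x$. But by (3),
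$$tF_{xx}=1-\frac{x^2}{s^2}\bigl(1-\operatorname{Re}f'\bigr)<1 .$$
So the null vector is zero.

Fix $\zeta_0$ with $e^{\zeta_0}\in\Sigma$. Let $\kappa_0$ be the critical point of $A(\zeta_0,\cdot)$, and let $J$ be the Hessian there. For large $k$ and all $\zeta$ in a fixed neighbourhood of $\zeta_0$, the maps
$$\kappa\mapsto\kappa-J^{-1}\nabla_\kappa A_k(\zeta,\kappa)$$
are uniform contractions of one small closed ball about $\kappa_0$. Their fixed points $\kappa_k(\zeta)$ are critical points of $A_k(\zeta,\cdot)$. They converge uniformly to the critical point of $A(\zeta,\cdot)$, and by implicit differentiation they converge smoothly. Therefore
$$U_k(\zeta)=A_k(\zeta,\kappa_k(\zeta))\longrightarrow U(\zeta)\qquad\text{smoothly near }\zeta_0 .$$
Take Laplacians, using $\nabla_z^2=|z|^{-2}(\partial_\rho^2+\partial_\theta^2)$ and Lemma 3. Finitely many such neighbourhoods cover any compact subset of $\Sigma$, so part 2 follows. ∎

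### Proof of part 3

Given $\varepsilon>0$, Lemma 3 provides a compact $C\subset\Sigma$ with $\mu_\infty(C)>1-\varepsilon$. By part 2, $|\mu_k-\mu_\infty|(C)\to0$. All the measures have mass one, so $\limsup_k|\mu_k-\mu_\infty|(\mathbb C)\le2\varepsilon$. ∎

### Proof of part 4

We show that $ub(t)$ is itself one of our random walks, for every $k$.

Restart the equation $db=b\,dc$ at the times $jt/k$. By uniqueness, $b(t)$ is a product of $k$ free copies of $b(t/k)$, free from $u$. By Brownian scaling, $b(t/k)$ is distributed as $b_\sigma(1)$, where $db_\sigma=\sigma b_\sigma\,dc$ and $b_\sigma(0)=1$. Now
$$b_\sigma(1)=1+\sigma a_k,\qquad a_k:=\int_0^1b_\sigma\,dc,\qquad\tau(a_k)=0 .$$
By (F3), $\|b_\sigma(r)\|_2^2=1+\sigma^2\int_0^r\|b_\sigma\|_2^2$, so $\|b_\sigma(r)-1\|_2^2=e^{\sigma^2r}-1$. Hence
$$\|a_k-c(1)\|_2^2=\int_0^1\bigl(e^{\sigma^2r}-1\bigr)\,dr\longrightarrow0 .$$
Since $\tau(c(1)^2)=0$ and $\|c(1)\|_2=1$, part 3 applies to these $a_k$. But here every $\mu_k$ is the Brown measure of $ub(t)$. So that measure is $\mu_\infty$. ∎

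## 6. Convergence of the domains

Let $\mathbb T$ be the unit circle, and regard $m$ as a measure on it. On an open arc disjoint from $\Sigma$ we have $I(0,\cdot)\le1/t$. The kernel $1/(2-2\cos(\theta-\alpha))$ is not integrable at $\theta=\alpha$. Integrating over the arc and applying Tonelli's theorem shows that $m$ gives the arc no mass. Thus
$$\operatorname{supp}m\subset\overline{\Sigma\cap\mathbb T}=\overline{\Sigma_k\cap\mathbb T}. \tag{11}$$

### Proof of part 1

From $I\le1/(2\cosh\rho-2)$ we get
$$T\ge2\rho\tanh(\rho/2),\qquad T_k\ge k(e^{2\rho/k}-1)\tanh(\rho/2).$$
Both bounds increase as $\rho$ moves away from $0$, and the second tends to the first. Choose $R$ with $2R\tanh(R/2)>t$. For large $k$, both $\Sigma$ and $\Sigma_k$ lie in the compact annulus $|\rho|\le R$. On this annulus, the factor relating $T_k$ to $T$ tends uniformly to $1$.

Each point of $\Sigma$ therefore lies in $\Sigma_k$ for large $k$. By compactness, it remains to show that a subsequential limit $z$ of points $z_k\in\Sigma_k$ lies in $\overline\Sigma$.

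Suppose it does not. By (11), $T$ is continuous at $z$, so $T(z)=\lim T(z_k)\le t$. Since $T\ge t$ near $z$, the point $z$ is a local minimum of $T$. This is impossible off $\mathbb T$, because $T$ increases strictly with $|\rho|$. It is also impossible on $\mathbb T$, because $1/T=I(0,\cdot)$ is strictly convex on arcs disjoint from $\operatorname{supp}m$. ∎

### Proof of part 5

Let $z=e^\zeta\notin\Sigma_k\cup\mathbb T$, so that $y_\zeta$ is invertible. Differentiating (6) and (7) with respect to $x^2$ at $x=0$ gives
$$\frac1k\|y_\zeta^{-1}\|_2^2=\frac{2I(\rho,\theta)\sinh\rho}{k(e^{2\rho/k}-1)}=\frac1{T_k(z)} .$$
By freeness, the $R$-diagonal operator $K=\sigma y_\zeta^{-1}a_k$ has $\|K\|_2^2=t/T_k(z)\le1$. By (F4),
$$\log\Delta(1+K)=\int\log^+|\lambda|\,d\mu_K=0 .$$
Lemma 1 now gives $U_k(\zeta)=k\log\Delta(y_\zeta)=\log\Delta(u-z)$.

So the potentials of $X_k$ and $u$ agree almost everywhere outside $\Sigma_k$. By (11), the potential of $u$ is harmonic outside $\overline{\Sigma_k}$. Hence $\operatorname{supp}\mu_k\subset\overline{\Sigma_k}$. Since $\operatorname{supp}\mu_\infty=\overline\Sigma$ by Lemma 3, parts 1 and 3 give the Hausdorff convergence of the supports. ∎

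**Remark (identical distribution).** The steps of each walk are identically distributed, which is the standing assumption of [1, §§5–7]. It cannot simply be dropped. Take $u=1$, and let the $j$th step be $2^jv_jp_j$, where the $v_j$ are Haar unitaries, the $p_j$ are projections of trace $4^{-j}$, and all are free. These steps are $R$-diagonal with $L^2$-norm one. But the walk acts as the identity on the range of $1-\bigvee_jp_j$, which has trace at least $2/3$. Its Brown measure therefore has mass at least $2/3$ at the point $1$ for every $k$, and cannot converge to $\mu_\infty$.

## References

1. B. K. Driver, B. C. Hall, C.-W. Ho, T. Kemp, Y. Nemish, E. A. Nikitopoulos, F. Parraud, *Matrix random walks and the Lima Bean Law*, arXiv:2510.10712.
2. H. Bercovici, Y. Kitagawa, P. Zhong, *The Brown measure of a sum of two free nonselfadjoint random variables, one of which is R-diagonal*, arXiv:2209.12379 (first version by Bercovici and Zhong).
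3. B. K. Driver, B. C. Hall, T. Kemp, *The Brown measure of the free multiplicative Brownian motion*, Probab. Theory Related Fields 184 (2022); arXiv:1903.11015.
4. C.-W. Ho, P. Zhong, *Brown measures of free circular and multiplicative Brownian motions with self-adjoint and unitary initial conditions*, J. Eur. Math. Soc. 25 (2023), 2163–2227.
5. L. G. Brown, *Lidskiĭ's theorem in the type II case*, in Geometric Methods in Operator Algebras (Kyoto, 1983), Pitman Res. Notes Math. 123 (1986), 1–35.
6. U. Haagerup, H. Schultz, *Brown measures of unbounded operators affiliated with a finite von Neumann algebra*, Math. Scand. 100 (2007), 209–263.
7. U. Haagerup, F. Larsen, *Brown's spectral distribution measure for R-diagonal elements in finite von Neumann algebras*, J. Funct. Anal. 176 (2000), 331–367.
8. P. Biane, R. Speicher, *Stochastic calculus with respect to free Brownian motion and analysis on Wigner space*, Probab. Theory Related Fields 112 (1998), 373–409.
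9. U. Haagerup, *On Voiculescu's R- and S-transforms for free non-commuting random variables*, Fields Inst. Commun. 12 (1997).
10. F. Lehner, *On the computation of spectra in free probability*, J. Funct. Anal. 183 (2001); arXiv:math/0008084.
11. R. A. Janik, M. A. Nowak, G. Papp, I. Zahed, *Non-Hermitian random matrix models*, Nuclear Phys. B 501 (1997).
12. S. T. Belinschi, P. Śniady, R. Speicher, *Eigenvalues of non-Hermitian random matrices and Brown measure of non-normal operators: Hermitian reduction and linearization method*, Linear Algebra Appl. 537 (2018).
13. P. Biane, *Segal–Bargmann transform, functional calculus on matrix spaces and the theory of semi-circular and circular systems*, J. Funct. Anal. 144 (1997).
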